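# Ordered random walks with heavy tails: exact asymptotics and absence of harmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider k independent random walks whose increments have regularly varying tails of index α>2 and an infinite (k−1)-th moment. We find the exact asymptotics of the probability that they stay ordered up to time n, for all such k and α, including integer α. When the two tails are of the same order, we also prove that the killed walk has no positive locally integrable harmonic function. This settles two conjectures and an open case of Denisov and Wachtel.

## 1. Introduction and results

Let $X_i(t)$, $1\le i\le k$, $t\ge1$, be independent copies of $X$, with $\mathbf EX=0$ and $\mathbf EX^2=1$. Under $\mathbf P_x$ let $S(n)=x+X(1)+\dots+X(n)\in\mathbb R^k$. Put
$$W=\{x_1<\dots<x_k\},\qquad \tau=\min\{n:S(n)\notin W\},\qquad \Delta(x)=\prod_{i<j}(x_j-x_i).$$
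Write $d_\ell=\ell(\ell-1)/2$ and $d=d_k$. A function $h:W\to[0,\infty)$ is *harmonic* if $h(x)=\mathbf E_x[h(S(1));\tau>1]$ for all $x\in W$.

### Previous results

Improving on Eichelsbacher and König [EK], Denisov and Wachtel [DW1, Theorem 1] proved the following. If $k\ge3$, $\mathbf E|X|^{k-1}<\infty$, and some moment of order greater than 2 is finite, then there is a positive, locally bounded harmonic function $V$ such that
$$\mathbf P_x(\tau>n)\sim\varkappa V(x)n^{-d/2}.$$
For $k\ge4$ the recent work [DFZ] needs the same moment condition.

Without that moment, the best result we know of is [DW2, Theorem 1]. It covers tails asymptotic to multiples of $r^{-\alpha}$ with $k-2<\alpha<k-1$, where exactly one big jump occurs. Three problems were left open.

1. For $k-j-1<\alpha<k-j$ with $j\le k-3$, it is conjectured in [DW1, §1.2] that $\mathbf P_x(\tau>n)\sim U(x)n^{-(k-j)(k-j-1)/4-\alpha j/2}$. For $j\ge2$, [DW2, §1.5] asserts that its method extends, but gives no proof.
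2. The case of integer $\alpha$ "remains unsolved" [DW2, §1.5], and the method of [DW2] does not apply to it.
3. It is conjectured in [DW2, §1.3] that "there are no harmonic functions for ordered random walks with heavy tails".

We solve these problems under the assumption
$$F(r):=\mathbf P(|X|>r)\text{ is regularly varying of index }-\alpha<-2,\qquad \frac{\mathbf P(X>r)}{F(r)}\to p=1-q\in[0,1].\tag{1}$$
The range $\alpha\le2$ is not treated.

### New results

Let $m\ge3$ be the largest integer with $\mathbf E|X|^{m-1}<\infty$, so that $m-1\le\alpha\le m$. Put $L(r)=\mathbf E[|X|^\alpha;|X|\le r]$ and
$$\psi(r)=\begin{cases}r^{-d_m}F(r)^{k-m},&m>\alpha,\\ r^{-d_{m+1}}L(r)F(r)^{k-m-1},&m=\alpha.\end{cases}$$
Call $X_i(t)$ a *big jump* if $|X_i(t)|>\sqrt t$.

**Theorem 1.** Assume (1) and $k>m$. For every $x\in W$,
$$\mathbf P_x(\tau>n)\sim U(x)\,\psi(\sqrt n),$$
where $U(x)\in(0,\infty)$ is given by (10) below. Under $\mathbf P_x(\,\cdot\mid\tau>n)$, the time of the last big jump in $[1,n]$ is tight.

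For $F(r)\sim cr^{-\alpha}$ and non-integer $\alpha$ this is the conjectured formula. For integer $3\le\alpha\le k-1$ the order is $n^{-\alpha(2k-\alpha-1)/4}\log n$.

**Theorem 2.** Assume (1) with $0<p<1$, and let $\mathbf E|X|^{k-1}=\infty$. Then every locally integrable harmonic function vanishes almost everywhere.

Together with [DW1], this shows that for such tails a positive locally integrable harmonic function exists **if and only if** $\mathbf E|X|^{k-1}<\infty$.

Theorem 2 also covers integer-valued $X$ and arbitrary harmonic functions $h$ on $W\cap\mathbb Z^k$. Extend $h$ by $h(z+u)=h(z)$ for $1>u_1>\dots>u_k>0$, and by zero elsewhere. The extension is harmonic and locally bounded, so $h=0$.

### Method

We start from the idea of Bansaye and Vatutin [BV], who treat a single walk with negative drift; the phenomenon goes back to Durrett [Du]. A big jump at time $t$ is weighted by the probability of surviving until $t$. That probability is summable, so the jump occurs at a bounded time and the path factorises there.

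Here we attach a summable weight to every big jump of every walker (Section 3). The conditioned path then splits into a bounded initial segment, which contains all big jumps, and a walk with truncated increments. For Theorem 2 we compare an arbitrary path with paths that make their big jumps early. This needs a monotone harmonic function. We construct one using time reversal with respect to Lebesgue measure, as in [BV], and an argument of Choquet–Deny type (compare [IR] for discrete semigroups).

### Notation

We write $|x|$ for the maximum norm and $x^*_1\le\dots\le x^*_k$ for the ordered moduli of the coordinates. The *gaps* of $x$ are the numbers $x_{i+1}-x_i$. Translating a path in $W$ by a vector of the closure $\overline W$ keeps it in $W$. When $n$ and $r$ occur together, $r=\sqrt n$. For $r\ge1$ define
$$\Pi(x)=\prod_{i<j}(1+|x_i|\vee|x_j|),\qquad \Phi_r(x)=\prod_{i<j}\Big(1\wedge\frac{1+|x_i|\vee|x_j|}r\Big)=\prod_{l}\Big(1\wedge\frac{1+x_l^*}r\Big)^{l-1},$$
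$$\mu_l(r)=\mathbf E\Big(1\wedge\frac{1+|X|}r\Big)^l,\qquad \Psi_\ell(r)=\prod_{l=0}^{\ell-1}\mu_l(r).$$
The last product defining $\Phi_r$ is the largest among all assignments of the exponents $0,\dots,k-1$ to the coordinates. Hence
$$\Psi_k(r)\le\mathbf E\Phi_r(X(1))\le k!\,\Psi_k(r).\tag2$$
Fix $\beta\in(2,3)$ with $\mathbf E|X|^\beta<\infty$. Sections 2–4 use only this moment condition, and not (1). Standard facts on regular variation are from [BGT].

## 2. The light walk

Let $B$ be standard Brownian motion in $\mathbb R^k$. By the Karlin–McGregor and Harish-Chandra–Itzykson–Zuber formulas, the time-one density of $y+B$ killed outside $W$ is
$$c\,\Delta(y)\Delta(z)\int_{\mathrm U(k)}\exp\big(-\tfrac12\|\operatorname{diag}z-u(\operatorname{diag}y)u^*\|_{HS}^2\big)\,du.\tag3$$
So the probability of surviving to time 1 is $\Delta(y)Q(y)$, where $Q=Q_k$ is positive, symmetric and smooth on all of $\mathbb R^k$. The norm in (3) is at least $\big|\|z\|_2-\|y\|_2\big|$, so $Q$ and $\nabla Q$ grow at most polynomially. We also use the classical fact that $\Delta$ is invariant for the killed Brownian motion.

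The *light walk* has independent increments, those at time $t$ having the law of $X$ given $|X|\le\sqrt t$. Write $\tilde{\mathbf P}_{s,y}$ for its law when it starts from $y$ at time $s$. Its increments at time $v$ have mean $O(v^{-1/2})$ and bounded variance. By Rosenthal's inequality, every moment of $|S(t)-y|/\sqrt t$ is bounded uniformly in $t\ge s\ge1$.

For $G\subset\{1,\dots,k\}$ let $O_G$ be the event that the coordinates in $G$ are strictly ordered throughout the time interval under consideration.

There is $\eta>0$ with the following property. If $2s\le t\le Ks$ and $g$ is locally Lipschitz with $|g(z)|+|\nabla g(z)|\le\Lambda(1+|z|)^N$, then uniformly in $y$,
$$\Big|\tilde{\mathbf E}_{s,y}\Big[g\Big(\frac{S(t)-y}{\sqrt s}\Big);O_G\Big]-\mathbf E\Big[g\big(B(\tfrac ts-1)\big);\ O_G\text{ for }\tfrac y{\sqrt s}+B\Big]\Big|\le C_{K,N}\Lambda s^{-\eta}.\tag4$$

To see this, note that the light and the original increments on $(s,t]$ can be made equal outside an event of probability $O(s^{1-\beta/2})$. Sakhanenko's inequality [Sa] couples the original walk with a Gaussian walk so that their maximal distance over $t$ steps has $\beta$-th moment $O(t)$. Thus, for small $\eta$, the rescaled path stays within $s^{-2\eta}$ of $B$ outside an event of probability $O(s^{-2\eta})$.

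When the paths are that close, the two ordering events can differ only if the minimum of some Brownian gap lies within $2s^{-2\eta}$ of zero. These minima have bounded densities, so this also has probability $O(s^{-2\eta})$. The Cauchy–Schwarz inequality gives (4).

Fix any $N>d$ and let $w(y)=(1+|y|)^N$. Constants may depend on $N$.

**Lemma 3.** For all $G$, $y\in\mathbb R^k$ and $1\le s\le t$,
$$\tilde{\mathbf E}_{s,y}[w(S(t)/\sqrt t);O_G]\le C(s/t)^{d_{|G|}/2}\,w(y/\sqrt s).$$

*Proof.* Let $K$ be a large integer, $s_i=K^is$, $y_i=S(s_i)/\sqrt{s_i}$ and $\delta=d_{|G|}/2$. Let $\Delta_G$ be the Vandermonde product of the coordinates in $G$. With $O_G$ referring to $[s,s_i]$, put
$$a_i=K^{\delta i}\tilde{\mathbf E}[\Delta_G(y_i);O_G],\qquad b_i=K^{\delta i}\tilde{\mathbf E}[w(y_i);O_G].$$
By (4) and the invariance of $\Delta_G$,
$$a_{i+1}\le a_i+C_Ks_i^{-\eta}b_i.$$

Now consider the conditional expectation of $w(y_{i+1})1_{O_G}$ given $y_i$. If $|y_i|\ge\sqrt K$, it is at most $CK^{-N/2}w(y_i)$, with $C$ independent of $K$. Fix $K$ so that $CK^{\delta-N/2}\le1/4$. If $|y_i|<\sqrt K$, it is at most $C_K(\Delta_G(y_i)+s_i^{-\eta})$, by (3) and (4). Hence
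$$b_{i+1}\le C_Ka_i+(\tfrac14+C_Ks_i^{-\eta})b_i.$$
So $\max(2C_Ka_i,b_i)$ grows at step $i$ by a factor at most $1+C's_i^{-\eta}$. The product of these factors is bounded, and therefore $b_i\le Cw(y/\sqrt s)$. A final incomplete block costs only a constant factor. ∎

## 3. Big jumps occur early

Fix integers $1\le s\le n$. A *schedule* $\mathcal J$ is a finite set of triples $(i,t,J)$ with $s\le t\le n$, $|J|>\sqrt t$, and distinct pairs $(i,t)$. The walk with this schedule starts at time $s$ from a given point. It has $X_i(t)=J$ for the listed triples and light increments otherwise. Jumps with $t=s$ are regarded as part of the starting point.

A jump is *pending* at real time $v$ if $t\le v<J^2$. Let $b(v)$ be the number of walkers with no pending jump. Let $Y(v)$ be $S(v)$ with all pending jumps subtracted. Set
$$\Gamma=\exp\Big(-\int_s^n d_{b(v)}\frac{dv}{2v}\Big).$$

**Lemma 4.** For every schedule,
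$$\mathbf E[w(Y(n)/\sqrt n);\ S\in W\text{ on }[s,n]]\le C^{1+|\mathcal J|}\,w(Y(s)/\sqrt s)\,\Gamma.$$

*Proof.* Call the step from $v-1$ to $v$ exceptional if $v=t$ or $v=\lceil J^2\rceil$ for some scheduled jump. There are at most $2|\mathcal J|$ such steps.

On a stretch of non-exceptional steps the set of pending jumps is constant, and $Y$ is a light walk. On the $b$ coordinates without a pending jump, $Y$ agrees with $S$, so these coordinates of $Y$ must stay ordered. By Lemma 3 the stretch contributes at most $C$ times its share of $\Gamma$.

At an exceptional step, suppose that $c_v$ jumps cease to be pending. Each has modulus at most $\sqrt v$, so $|Y(v)-Y(v-1)|\le(1+c_v)\sqrt v$. The weight therefore grows by a factor at most $(2+c_v)^N$, and $\sum c_v\le|\mathcal J|$. The share of $\Gamma$ belonging to a single step is at least $2^{-d/2}$. The Markov property completes the proof. ∎

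Given its big jumps in $[1,n]$, the original walk is a walk with a schedule, with $s=1$ and $|Y(1)|\le|x|+1$. Let $R_i$ be the largest modulus of a big jump of walker $i$, with $R_i=1$ if there is none.

If $l>b(v)$, then at least $k-l+1$ walkers have a pending jump, so $R_l^*>\sqrt v$. Thus
$$d-d_{b(v)}=\sum_{l>b(v)}(l-1)\le\beta\,\#\{\text{jumps pending at }v\}+\sum_{l=1}^k(l-1-\beta)^+1_{\{R_l^*>\sqrt v\}}.$$
Integrating gives the basic estimate
$$\Gamma\le r^{-d}\prod_{(i,t,J)\in\mathcal J}\Big(\frac{|J|\wedge r}{\sqrt t}\Big)^{\beta}\ \prod_{l=1}^k(R_l^*\wedge r)^{(l-1-\beta)^+}.\tag5$$
The weights $t^{-\beta/2}$ are summable. So, by independence, for every constant $C_0\ge1$,
$$\mathbf E\prod_{\text{big jumps}}C_0\Big(\frac{|X_i(t)|}{\sqrt t}\Big)^\beta\le\prod_{t\ge1}\big(1+C_0t^{-\beta/2}\mathbf E|X|^\beta\big)^k<\infty.\tag6$$

**Proposition 5.** We have $\mathbf P_x(\tau>n)\le C_x\Psi_k(r)$. For $M\ge1$,
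$$\mathbf P_x(\tau>n,\text{ some big jump in }(M,n])\le C_xM^{1-\beta/2}\Psi_k(r).$$

*Proof.* Use Lemma 4 and (5), and bound the result by a sum over the $k!$ possible rankings of the $R_i$. Each term factorises over the walkers.

For the walker of rank $l+1$, sum over the time of its largest big jump and use (6) for its other big jumps. Its factor is at most
$$1+C\sum_{t\ge1}t^{-\beta/2}\,\mathbf E(|X|\wedge r)^{l\vee\beta}\le Cr^l\mu_l(r).$$
The product of these factors and $r^{-d}$ is $C\Psi_k(r)$. For the second claim, sum also over the time $t>M$ of a late jump, whether or not it is the largest. This gives an extra factor $C\sum_{t>M}t^{-\beta/2}$. ∎

## 4. Sharp estimates for the light walk

Fix $M\ge1$ and start the light walk at time $M$ from $y\in W$. Constants may depend on $M$.

Apply Lemma 4, treating the coordinates with $|y_i|>\sqrt M$ as jumps at time $M$. Then $d_{b(v)}=\sum_l(l-1)1_{\{y_l^*\le\sqrt v\}}$ and $|S(t)-y|\le|Y(t)|+\sqrt t$. For every $N$ we obtain
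$$\tilde{\mathbf E}_{M,y}\Big[w\Big(\frac{S(t)-y}{\sqrt t}\Big);\tau>t\Big]\le C\Phi_{\sqrt t}(y)\le Ct^{-d/2}\Pi(y).\tag7$$
Let $\Pi_t(z)=\prod_{i<j}(\sqrt t+|z_i|\vee|z_j|)$. We have $\Pi_t(z)\le\Pi_t(y)(1+|z-y|/\sqrt t)^d$ and $\Pi_t(y)\Phi_{\sqrt t}(y)\le2^d\Pi(y)$. Hence, again for every $N$,
$$\tilde{\mathbf E}_{M,y}\Big[\Pi_t(S(t))\,w\Big(\frac{S(t)-y}{\sqrt t}\Big);\tau>t\Big]\le C\Pi(y).\tag8$$

Put $D_t(y)=\tilde{\mathbf E}_{M,y}[\Delta(S(t));\tau>t]$. For $2t\le t'\le4t$, apply (4) on $[t,t']$ with $g(z)=\Delta(S(t)+\sqrt t\,z)$ and $\Lambda=C\Pi_t(S(t))$. Then (8) gives
$$|D_{t'}(y)-D_t(y)|\le Ct^{-\eta}\Pi(y).\tag9$$
Summing over dyadic blocks extends (9) to all $t'\ge2t$. In particular $D_\infty=\lim D_t$ exists, and (9) holds for $t'=\infty$.

**Lemma 6.** For fixed $A$, as $n\to\infty$, uniformly in $y\in W$ with $|y|\le Ar$,
$$r^d\,\tilde{\mathbf P}_{M,y}(\tau>n)=Q(y/r)D_\infty(y)+o(\Pi(y)).$$

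*Proof.* Fix $K\ge3$ and let $s=\lceil n/K\rceil$. By (4) on $[s,n]$ with $g=1$, and by (7), the left side equals
$$\Big(\frac n{n-s}\Big)^{d/2}\tilde{\mathbf E}_{M,y}\Big[\Delta(S(s))\,Q\Big(\frac{S(s)}{\sqrt{n-s}}\Big);\tau>s\Big]+O_K(s^{-\eta}\Pi(y)).$$
By the polynomial bounds on $Q$ and $\nabla Q$, for $N$ large enough,
$$\Big|\Big(\frac n{n-s}\Big)^{d/2}Q\Big(\frac z{\sqrt{n-s}}\Big)-Q(y/r)\Big|\le C_AK^{-1/2}\,w\Big(\frac{z-y}{\sqrt s}\Big).$$
By (8), the main term is therefore $Q(y/r)D_s(y)+O_A(K^{-1/2}\Pi(y))$. Use (9), let $n\to\infty$, and then let $K\to\infty$. ∎

Call $y$ *spread* if $y_{i+1}-y_i\ge\max(L_0,|y_i|/2,|y_{i+1}|/2)$ for all $i$.

**Lemma 7.** There are $L_0\ge1$ and $c>0$ such that, for all large $n$ and all spread $y$,
$$\tilde{\mathbf P}_{1,y}(\tau>n,\text{ all gaps of }S(n)-y\text{ exceed }2r)\ge c\,\Phi_r(y).$$

*Proof.* The probability is a nondecreasing function of the gaps of $y$. Keep the coordinates of modulus less than $2r$. Every gap involving another coordinate is at least $r$; shrink it to $r$. (If no coordinate is kept, take the point $(r,2r,\dots,kr)$.) It suffices to treat the resulting point $y'$.

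This point has gaps at most $4r$, and $|y'|\le(k+2)r$. Comparing the factors pair by pair gives
$$\Delta(y')\ge c_1\Pi(y'),\qquad \Pi(y')\ge c_1r^d\Phi_r(y),$$
with $c_1>0$ independent of $L_0$.

Choose $t$ so that $Ct^{-\eta}\le c_1/4$ in (9). The light increments up to time $t$ are bounded, so for large $L_0$ we have $D_t(y')\ge\Delta(y')/2$. With $s=\lfloor n/2\rfloor$, (9) and (7) give
$$\tilde{\mathbf E}_{1,y'}[\Delta(S(s)/r);\tau>s]\ge\tfrac{c_1}4r^{-d}\Pi(y'),\qquad \tilde{\mathbf E}_{1,y'}[w(S(s)/r);\tau>s]\le Cr^{-d}\Pi(y').$$
The ratio $\Delta/w$ is arbitrarily small outside compact subsets of $W$. So, with probability at least $cr^{-d}\Pi(y')$, we have $\tau>s$ and $S(s)/r$ lies in a fixed compact subset of $W$. From there, by the coupling used for (4), the walk has probability bounded below of surviving to time $n$ and ending with all gaps above $6r$. ∎

## 5. Proof of Theorem 1

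### The function U

By [DW1] applied to $m$ walkers, the limit
$$V(y)=\lim_{n\to\infty} n^{d_m/2}\mathbf P_y(\tau>n)/Q_m(0)$$
is finite and positive for every ordered $y\in\mathbb R^m$.

For $0\le a\le k-m$ let $G=\{a+1,\dots,a+m\}$. Consider vectors $\mathbf t=(t_i)_{i\notin G}$ of positive integers with $t_1\le\dots\le t_a$ and $t_k\le\dots\le t_{a+m+1}$. Put $T=\max_{i\notin G}t_i$, and $t_i=\infty$ for $i\in G$. Let $E(\mathbf t)$ be the event that at each time $v\le T$ the walkers with $t_i>v$ are strictly ordered. Define
$$U_a(x)=\sum_{\mathbf t}\mathbf E_x[V(S_G(T));E(\mathbf t)].$$

Let $\nu(dz)=\alpha(p1_{z>0}+q1_{z<0})|z|^{-\alpha-1}dz$ and
$$I_\ell(a)=\int Q_k(0,\dots,0,z)\,\Delta(z)\prod_i|z_i|^\ell\ \nu^{\otimes(k-\ell)}(dz).$$
The integral is over increasing $z\in\mathbb R^{k-\ell}$ with exactly $a$ negative coordinates. In particular $I_k(0)=Q_k(0)$, and $I_\ell(a)=0$ unless $0\le a\le k-\ell$. With the convention $0\cdot\infty=0$, set
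$$U=\sum_{a=0}^{k-m}c_aU_a,\qquad c_a=\begin{cases}I_m(a),&m>\alpha,\\ pI_{m+1}(a)+qI_{m+1}(a-1),&m=\alpha.\end{cases}\tag{10}$$

### Step 1: reduction to the first M steps

By Karamata's theorem, $\mu_l(r)\asymp r^{-l}$ for $l<m$, and $\mu_l(r)\asymp F(r)$ for $l>\alpha$. If $m=\alpha$, then $L$ is slowly varying, $L(r)\to\infty$, $r^\alpha F(r)=o(L(r))$, and $\mu_m(r)\sim r^{-m}L(r)$. In all cases $\Psi_k\asymp\psi$.

Let $P_M(n)=\mathbf P_x(\tau>n,\text{ no big jump in }(M,n])$. By Proposition 5 it is enough to compute $\lim_M\lim_nP_M(n)/\psi(r)$. Put $\pi_M=\prod_{t>M}(1-F(\sqrt t))$, which is positive and increases to 1. Then
$$P_M(n)=(\pi_M^k+o(1))\,\mathbf E_x\big[\tilde{\mathbf P}_{M,S(M)}(\tau>n);\tau>M\big].\tag{11}$$

### Step 2: the sizes of the jumps

Let $\rho_i=\max_{t\le M}|X_i(t)|$. By (7), the integrand in (11) is at most $C\Phi_r(\rho)$. As in (2), bound this by a sum of products in which each walker carries a weight $(1\wedge(1+\rho_i)/r)^l$, with a different $l\in\{0,\dots,k-1\}$ for each walker. This weight has expectation $O(\mu_l(r))$.

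If $m=\alpha$, choose $g(r)\to\infty$ so slowly that $L(g(r))=o(L(r))$ and $L(r/g(r))\sim L(r)$. Consider the following conditions on the moduli of the walker's first $M$ increments.

- If $l<m$: all are at most $A$.
- If $l>\alpha$: one lies in $[r/A,Ar]$ and the others are at most $A$.
- If $l=m=\alpha$: one lies in $[g(r),r/g(r)]$ and the others are at most $A$.

For large $r$, the expectation of the weight on the event that its condition fails is at most $\varepsilon_A\mu_l(r)$, where $\varepsilon_A\to0$ as $A\to\infty$. In the first case this follows from $\mathbf E|X|^l<\infty$. In the other two cases, a second increment above $A$ costs a factor $O(F(A))$. The excluded ranges for the largest increment have relative mass $O(A^{\alpha-l}+A^{-\alpha})$ in the second case, and $o(1)$ in the third.

Thus, up to an error $C\varepsilon_A\psi(r)$, we may assume that $m$ walkers have bounded increments and that each other walker $i$ has exactly one huge increment $J_i$, at a time $t_i\le M$. We have $\mathbf P(X/r\in\cdot)/F(r)\to\nu$ vaguely away from zero, and $\nu$ has no atoms. So we may also assume that the jumps of order $r$ differ pairwise by at least $\varepsilon r$, with a relative error that vanishes as $\varepsilon\to0$.

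### Step 3: factorisation

For such increments and large $r$, the event $\{\tau>M\}$ occurs exactly when all of the following hold:

- the bounded walkers form a block $G=\{a+1,\dots,a+m\}$;
- $J=(J_i)_{i\notin G}$ is increasing and has $a$ negative entries;
- $\mathbf t$ is ordered as in the definition of $U_a$;
- $E(\mathbf t)$ occurs, and $S_G$ stays ordered up to time $M$.

Let $D^{(m)}_t$ be the function $D_t$ for $m$ walkers. Uniformly on this event,
$$D_\infty(S(M))=\big(D^{(m)}_\infty(S_G(M))+o(1)\big)\,\Delta(J)\prod_{i\notin G}|J_i|^m.\tag{12}$$
Indeed, (12) holds with any fixed finite $t$ in place of $\infty$, because the light increments up to time $t$ are bounded and all gaps outside the block tend to infinity. It passes to $t=\infty$ by (9), since $\Pi(S(M))\le C\Delta(J)\prod|J_i|^m$.

Insert Lemma 6 and (12) into (11). The error from Lemma 6 is $o(\mathbf E\Phi_r(\rho))=o(\psi(r))$. It remains to integrate $r^{-d}Q(0,\dots,0,J/r)\Delta(J)\prod|J_i|^m$ over $J$.

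If $m>\alpha$, substitute $J=rz$ and use $d=d_m+d_{k-m}+m(k-m)$. The integral divided by $\psi(r)$ converges to the part of $I_m(a)$ within the cut-offs.

If $m=\alpha$, let $J_0$ be the jump of intermediate size and $J'$ the vector of the others. Then
$$\Delta(J)\prod|J_i|^m\sim|J_0|^m\Delta(J')\prod|J_i'|^{m+1}.$$
The integral of $|J_0|^m$ is $(p+o(1))L(r)$ over positive values and $(q+o(1))L(r)$ over negative values. The vector $J'$ then has $a$ or $a-1$ negative entries, respectively. This produces the second formula for $c_a$.

Letting $\varepsilon\to0$ and $A\to\infty$, we obtain
$$\lim_{n\to\infty}\frac{P_M(n)}{\psi(r)}=\pi_M^{k-m}\sum_ac_a\sum_{\mathbf t:\,T\le M}\mathbf E_x[V_{T,M}(S_G(T));E(\mathbf t)],\tag{13}$$
where, for $m$ walkers,
$$V_{T,M}(y)=\pi_M^m\,\mathbf E[D_\infty^{(m)}(S(M));\text{ ordered on }[T,M]\mid S(T)=y].$$

### Step 4: letting M tend to infinity

For $m$ walkers, $\mathbf E\Pi(S(M))<\infty$. Lemma 6, (7) and dominated convergence give
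$$Q_m(0)V_{T,M}(y)=\lim_nn^{d_m/2}\,\mathbf P(\text{ordered on }[T,n],\text{ no big jump in }(M,n]\mid S(T)=y).$$
This increases with $M$. By Proposition 5 for $m$ walkers, $V_{T,M}(y)\uparrow V(y)$. By monotone convergence, the right side of (13) increases to $U(x)$.

Proposition 5 now shows that $U(x)<\infty$ and that $\mathbf P_x(\tau>n)/\psi(r)\to U(x)$. The term with $t_i=1$ for all $i\notin G$ shows that each $U_a$ is positive. Also $c_0>0$ if $p>0$, and $c_{k-m}>0$ if $q>0$. Hence $U(x)>0$, and tightness follows from Proposition 5. ∎

## 6. Reduction to monotone harmonic functions

Call $h$ *monotone* if $h(x+y)\ge h(x)$ for all $x\in W$ and $y\in\overline W$. Equivalently, $h$ is a nondecreasing function of the gaps.

**Proposition 8.** If some locally integrable harmonic function $h$ is not almost everywhere zero, then there is a nonzero monotone harmonic function.

*Proof.* Choose $s_-<0<s_+$ in the support of $X$ and put $\delta=s_+-s_-$. For $0\le i\le k$, let $v_i\in\overline W$ have its first $i$ coordinates equal to $s_-$ and the others equal to $s_+$. For $0<i<k$, adding $v_i$ increases the $i$-th gap by $\delta$ and leaves the others unchanged. By exchangeability,
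$$\mathbf P(X(1)\in\overline W,\ |X(1)-v_i|<\varepsilon)>0\quad\text{for all }\varepsilon>0.\tag{14}$$
Define $v_i'$ in the same way for $-X$.

**Step 1: a Harnack inequality.** Let $\mathfrak m(A)=\int_{A\cap W}h$ and
$$O=\{z:\ |z_1|<\delta+1,\text{ all gaps of }z\text{ lie in }(1,\delta+3)\}.$$
We claim that for every compact $K\subset\mathbb R^k$,
$$\mathfrak m(x+K)\le C_K\,\mathfrak m(x+O)\qquad(x\in W).\tag{15}$$
Let $\mathbf P'$ be the law of the walk with steps $-X$. Harmonicity and time reversal give, for $A\subset W$,
$$\mathfrak m(A)=\int\mathfrak m(dy)\,\mathbf P'_y(\tau>n,\ S(n)\in A).$$

Given $z\in K$, build a path from $z$ to $O$ in three phases. First use steps $v_i'$ until all gaps exceed 2. Then use steps $-v_i$ until all gaps lie in $(2,\delta+2]$. Finally use $-v_0$ or $-v_k$ until the first coordinate has modulus at most $\delta$.

Start the reversed walk at any point of $W$ close to $x+z$. By (14) for $-X$, it has probability at least $c(z)>0$, independently of $x$, of making steps close to these, with those of the first phase lying in $\overline W$. It then stays in $W$ and ends in $x+O$. Covering $K$ by finitely many neighbourhoods proves (15).

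**Step 2: smoothing.** Take a smooth $\varphi\ge0$ with compact support in $W$ and $\varphi\ge1$ on $O$. The function $f(x)=\int h(x+z)\varphi(z)\,dz$ is smooth, and it is superharmonic for the killed walk. By (15), $f>0$, and for compact $K\subset\overline W$,
$$C_K^{-1}\le\frac{f(x+y)}{f(x)}\le C_K,\qquad \frac{|\nabla f(x+y)|}{f(x)}\le C_K\qquad(x\in W,\ y\in K).\tag{16}$$

The decreasing limit $f_\infty(x)=\lim_n\mathbf E_x[f(S(n));\tau>n]$ is harmonic. To see that it is nonzero, take a compact $K\subset W$ with $\mathfrak m(K)>0$, and $x\in W$ with $x-K\subset\overline W$. Translating paths and using (15),
$$\mathfrak m(K)=\int_K\mathbf E_u[h(S(n));\tau>n]\,du\le\mathbf E_x[\mathfrak m(S(n)+K-x);\tau>n]\le C\,\mathbf E_x[f(S(n));\tau>n].$$

**Step 3: ratio limits.** For any $x\in W$, let $\mathbf P^f_x$ be the Doob transform of the killed walk by $f$, with lifetime $\zeta$. Then $\mathbf P_x^f(\zeta=\infty)=f_\infty(x)/f(x)$.

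For $y\in\overline W$ the function $f(\cdot+y)$ is superharmonic. So
$$\chi_n(y)=\frac{f(S(n)+y)}{f(S(n))}1_{\{\zeta>n\}}$$
is a nonnegative supermartingale under $\mathbf P_x^f$. By (16), almost surely on $\{\zeta=\infty\}$, $\chi_n$ converges locally uniformly on $\overline W$ to a function $\chi$ with $C_K^{-1}\le\chi\le C_K$ on each compact $K$.

By (14), (16) and the conditional Borel–Cantelli lemma, steps in $\overline W$ arbitrarily close to $v_i$ occur infinitely often on $\{\zeta=\infty\}$. Along these steps, pass to the limit in $\chi_{n+1}(y)\chi_n(X(n+1))=\chi_n(y+X(n+1))$. This gives
$$\chi(y+v_i)=\chi(y)\chi(v_i).$$

The vectors $v_0,\dots,v_{k-1}$ form a basis, so there is $\theta$ with $\chi(v_i)=e^{\langle\theta,v_i\rangle}$ for $i<k$. The same holds for $i=k$, because for every $l\ge0$ there is $l'\ge0$ with $|lv_k+l'v_0|\le\delta$. Every $y\in\overline W$ is a sum of vectors $v_i$ and one element of a fixed compact set $K_0\subset\overline W$. Hence $\chi(y)\asymp e^{\langle\theta,y\rangle}$ on $\overline W$.

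For each such realisation of $\chi$, Fatou's lemma gives $\chi(y)\ge\mathbf E_y[\chi(S(n));\tau>n]$ for $y\in W$. Letting the gaps of $y$ tend to infinity shows that $(\mathbf Ee^{\langle\theta,X(1)\rangle})^n$ is bounded in $n$. Since $X$ is centred and non-degenerate, Jensen's inequality forces $\theta=0$. Therefore $\chi\ge c_0:=C_{K_0}^{-1}$ on $\overline W$.

**Step 4: conclusion.** The supermartingale inequality now gives $f(x+y)\ge c_0f_\infty(x)$ for all $x\in W$ and $y\in\overline W$. So $f_*(x)=\inf_{y\in\overline W}f(x+y)$ is monotone, superharmonic and at least $c_0f_\infty$. The function $\lim_n\mathbf E_x[f_*(S(n));\tau>n]$ is monotone, harmonic and at least $c_0f_\infty$. ∎

## 7. Proof of Theorem 2

Here $k\ge4$. By Proposition 8 it suffices to show that a monotone harmonic function $h$ vanishes. Fix $x\in W$; constants may depend on $x$.

### Step 1: preparations

Given signs $\sigma=(\sigma_1,\dots,\sigma_k)$ and numbers $g_2,\dots,g_k>0$, build a configuration as follows. Start with one particle, of *rank* 1. For $l=2,\dots,k$, add the particle of rank $l$ at distance $g_l$ beyond the existing ones, on side $\sigma_l$. Let $h_\sigma(g_2,\dots,g_k)$ be the value of $h$ at this configuration, and let $\hat h=\max_\sigma h_\sigma$. These functions are nondecreasing. Listing the coordinates of $y\in W$ by increasing modulus shows that
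$$h(y)\le\hat h(2y_2^*,\dots,2y_k^*).\tag{17}$$

Let $\xi$ denote a vector of independent copies of $X$, of the length required by the context. For $0\le j\le k-2$ put
$$H_j(r)=\mathbf E[\hat h(r,\dots,r,\xi_1^*,\dots,\xi_j^*);\ \xi_1^*>r],$$
so that $H_0(r)=\hat h(r,\dots,r)$.

By Potter's bound, $\mathbf P(z|X|>s)\le Cz^{\alpha+1}F(s)$ for $s\ge z\ge1$. Apply this to one variable at a time. With $\gamma=k(\alpha+1)$ we get, for $z,r\ge1$,
$$\mathbf E[\hat h(zr,\dots,zr,z\xi^*_1,\dots,z\xi_j^*);\ \xi_1^*>r]\le Cz^\gamma H_j(zr).\tag{18}$$

Call $\xi$ *separated* (for $\sigma$) if $\sigma_l\xi_l\ge L_1$ and $|\xi_{l+1}|\ge4|\xi_l|$ for all $l$. Choose $L_1$ large in terms of $x$ and $L_0$. If the first increments of the walkers, listed by rank, form a separated vector $\xi$, then $S(1)$ is spread. Moreover, its particle of rank $l$ has modulus at least $|\xi_l|/2$, and $g_l\ge|\xi_l|/2$.

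For every nonnegative nondecreasing function $g$ of $j\le k$ ordered variables,
$$\mathbf Eg(\xi_1^*,\dots,\xi_j^*)\le C\,\mathbf E[g(|\xi_1|/2,\dots,|\xi_j|/2);\ \xi\text{ separated}].\tag{19}$$
Indeed, for integers $0\le a_1\le\dots\le a_j$ and a large fixed $l_0$, compare the events
$$\{\xi_l^*\vee1\in2^{a_l}[1,2)\text{ for all }l\}\quad\text{and}\quad\{\sigma_l\xi_l\in2^{a_l+3l+l_0}[1,2)\text{ for all }l\}.$$
By (1) and $0<p<1$, the second has at least a constant times the probability of the first. The events of the second kind are disjoint. On each of them $\xi$ is separated and $|\xi_l|/2\ge2^{a_l+1}$. This proves (19).

### Step 2: two consequences of early jumps

We claim that
$$\Psi_{k-j}(r)H_j(r)\to0\quad\text{as }r\to\infty,\qquad 0\le j\le k-2.\tag{20}$$
Put $\varepsilon(A)=\mathbf E_x[h(S(1));\tau>1,|X(1)|>A]$. This tends to zero as $A\to\infty$, because $h(x)<\infty$. By harmonicity,
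$$\varepsilon(A)=\mathbf E_x[h(S(n));\tau>n,|X(1)|>A].$$
Restrict this expectation to a separated first step, followed by no further big jump and by the event of Lemma 7. Apply (19) and sum over $\sigma$. For large $r$ and all $A$,
$$\mathbf E[\Phi_r(\xi)\,\hat h(r+\xi_2^*,\dots,r+\xi_k^*);\ |\xi|>A]\le C\varepsilon(A).\tag{21}$$
For non-integer $r^2$, use $n=\lceil r^2\rceil$.

For $j\ge1$, take $A=r$ and restrict to the event that $j$ specified coordinates exceed $r$ in modulus. Then $\Phi_r(\xi)$ reduces to $\Phi_r$ of the other $k-j$ coordinates. By (2), $\Psi_{k-j}(r)H_j(r)\le C\varepsilon(r)\to0$.

For $j=0$, the left side of (21) is at least $\big(\Psi_k(r)-(1+A)^dr^{-d}\big)H_0(r)$. Since $\mathbf E|X|^{k-1}=\infty$, we have $r^d\Psi_k(r)\to\infty$. So $\limsup\Psi_k(r)H_0(r)\le C\varepsilon(A)$ for every $A$. This proves (20).

Next put $\omega(r)=H_{k-2}(r)/r$. We claim that, for some $i_0$,
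$$\sum_{i\ge i_0}\omega(2^i)<\infty.\tag{22}$$
Let $T$ be the first time $t\ge2$ of a big jump. By optional stopping,
$$h(x)\ge\sum_n\mathbf E_x[h(S(n+1));\ \tau>n+1,\ T=n+1].$$
Fix $\sigma$, and let $(\xi_3,\dots,\xi_k)$ be separated with $|\xi_3|>2r$. For large $n$, bound the $n$-th term from below using the following paths.

- At time 1, ranks 1, 2, 3 make steps in a fixed bounded set of separated triples of positive probability. Each rank $l\ge4$ jumps by $\xi_l$.
- In $(1,n]$ there is no big jump, and the event of Lemma 7 occurs. Since $\Phi_r(S(1))\ge r^{-3}$, this has probability at least $cr^{-3}$.
- At time $n+1$, rank 3 jumps by $\xi_3$ and all other walkers move by at most 1.

The final configuration has $g_2\ge r$, and $g_l\ge|\xi_l|/2$ for $l\ge3$. Using (19) and summing over $\sigma$, the $n$-th term is at least $cn^{-3/2}H_{k-2}(\sqrt n)$. By (18), $H_{k-2}(r)\le CH_{k-2}(r')$ for $r\le r'\le2r$. Summing over $4^i\le n<4^{i+1}$ gives (22).

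### Step 3: bounding all paths

We use $h(x)=\mathbf E_x[h(S(n));\tau>n]$ with $r=2^i$, and the notation of Section 3.

Let $Z$ be the least power of two with $Z\ge2(1+|\mathcal J|+|Y(n)|/r)$. Each walker $i$ satisfies $|S_i(n)|\le|Y(n)|+|\mathcal J|R_i$. So (17) gives, on $\{\tau>n\}$,
$$h(S(n))\le\hat h\big(Z(r\vee R_2^*),\dots,Z(r\vee R_k^*)\big).$$
Take $N>\gamma+d+1$. By Lemma 4 and Markov's inequality,
$$\mathbf P_x(\tau>n,\ Z=z\mid\mathcal J)\le C^{1+|\mathcal J|}z^{-N}\Gamma.$$
Below, $z$ and $\lambda$ run over $1,2,4,\dots$. Let $\ell$ be the number of walkers with $R_i\le r$. We split $\mathbf E_x[h(S(n));\tau>n]$ according to $\ell$.

**The terms with $\ell\ge3$.** Put $j=k-\ell$, use (5), and sum over rankings as in Proposition 5.

A walker of rank $l>\ell$ has $l-1\ge3>\beta$. So its largest jump, made at time $t$, contributes $r^{l-1}t^{-\beta/2}$, which is summable in $t$. Its other jumps are absorbed by (6). The lowest $\ell$ walkers contribute at most $Cr^{d_\ell}\Psi_\ell(r)$. The powers of $r$ cancel against $r^{-d}$, and the term is at most
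$$C\sum_zz^{-N}\Psi_\ell(r)\,\mathbf E[\hat h(zr,\dots,zr,z\xi_1^*,\dots,z\xi_j^*);\ \xi_1^*>r].$$
By (18) and $\Psi_\ell(r)\le z^d\Psi_\ell(zr)$, this is at most
$$C\sum_zz^{\gamma+d-N}\Psi_\ell(zr)H_j(zr),$$
which tends to zero by (20).

**The terms with $\ell\le2$.** Call the largest jump of each of the $k-2$ highest-ranked walkers a *main* jump. Let $t_1\le\dots\le t_{k-2}$ be the times of the main jumps. Let $\lambda\ge1$ be the least power of two with $R_2^*\le2\lambda r$. All main jumps exceed $\lambda r$ in modulus.

Let $a(v)$ be the number of main jumps occurring after time $v$, and $e(v)$ the number of other jumps pending at time $v$. Then $b(v)+e(v)\ge2+a(v)$. The function $\kappa(b)=\sum_{l=0}^{b-1}(l\wedge\beta)$ is nondecreasing, $\beta$-Lipschitz, and at most $d_b$. Hence
$$d_{b(v)}\ge\kappa(2+a(v))-\beta e(v)=1+2\cdot1_{\{a(v)\ge1\}}+\beta(a(v)-1)^+-\beta e(v).$$
Integrating,
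$$\Gamma\le\frac1{r\,t_{k-2}}\prod_{l<k-2}t_l^{-\beta/2}\prod_{\text{other jumps}}\Big(\frac{|J|\wedge r}{\sqrt t}\Big)^\beta.$$

If $\lambda>1$, one of the other jumps exceeds $\lambda r$ in modulus. So in all cases the last product is at most $\lambda^{-\beta}\prod(|J|/\sqrt t)^\beta$, to which (6) applies. The sum over the times of the main jumps is $O(\log n)$. Using (18), the total contribution of these terms is at most
$$\frac{C\log n}r\sum_{z,\lambda}z^{-N}\lambda^{-\beta}\,\mathbf E[\hat h(2z\lambda r,2z\xi_1^*,\dots,2z\xi_{k-2}^*);\ \xi_1^*>\lambda r]\le C\,i\,u_i,$$
where
$$u_i=\sum_{z,\lambda}z^{\gamma+1-N}\lambda^{1-\beta}\,\omega(2z\lambda2^i).$$
By (22), $\sum_{i\ge i_0}u_i<\infty$, and therefore $\liminf_{i\to\infty} i\,u_i=0$.

We have shown that $h(x)\le o(1)+C\,i\,u_i$ as $i\to\infty$. Hence $h(x)=0$. ∎

## References

[BV] V. Bansaye, V. Vatutin, *Random walk with heavy tail and negative drift conditioned by its minimum and final values*, arXiv preprint, December 2013.

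[BGT] N. Bingham, C. Goldie, J. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[DFZ] D. Denisov, W. FitzGerald, K. Zhang, *Random walks in Weyl chambers*, arXiv:2510.22808.

[DW1] D. Denisov, V. Wachtel, *Conditional limit theorems for ordered random walks*, Electron. J. Probab. 15 (2010), 292–322; arXiv:0907.2854.

[DW2] D. Denisov, V. Wachtel, *Ordered random walks with heavy tails*, Electron. J. Probab. 17 (2012); arXiv:1103.4529.

[Du] R. Durrett, *Conditioned limit theorems for random walks with negative drift*, Z. Wahrsch. Verw. Gebiete 52 (1980), 277–287.

[EK] P. Eichelsbacher, W. König, *Ordered random walks*, Electron. J. Probab. 13 (2008), 1307–1336.

[IR] I. Ignatiouk-Robert, *Harmonic functions of random walks in a semigroup via ladder heights*, arXiv:1803.05682.

[Sa] A. I. Sakhanenko, *Estimates in the invariance principle*, Trudy Inst. Mat. (Novosibirsk) 5 (1985), 27–44.
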